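\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bpf}{\noindent{\em Proof. }}
\newcommand{\epf}{\qed\vspace{10pt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ar}{\mathcal{A}_r}
\newcommand{\M}{\overline{M}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\la}{\lambda}
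\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bm}{{\boldsymbol{\mu}}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\Oc}{\Omega^{\circ}}

\begin{document}

\title{\Large\bf Multipoint connected Gromov-Witten invariants of $[\Sym^n(\Ar)]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Cheong and Gholampour evaluated the genus $0$ connected invariants of $[\Sym^n(\Ar)]$ with two insertions. We give a closed formula for the equivariant connected invariants with any number of insertions and in any genus. In each curve class, the sum over simple branch points is a rational function of $e^{\sqrt{-1}u}$ whose only poles are $0$, $\infty$ and roots of unity of order at most $n$. The term linear in $t_1+t_2$ is a bilinear sum over rim hooks.
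\end{abstract}

\section{Overview}
Write $\Ar$ for the minimal resolution of $\bC^2/\mu_{r+1}$. It carries an action of the torus $\bT=(\bC^\times)^2$, with equivariant parameters $t_1,t_2$. A twisted stable map to $[\Sym^n(\Ar)]$ determines a degree $n$ cover of its domain, and the connected theory counts the maps for which this cover is connected. An extended invariant allows $a$ simple branch points besides the $k$ markings. We record them by $u^a$.

Cheong and Gholampour \cite{CG1} computed these invariants in nonzero degree for genus $g=0$ and $k=2$. Their answer is $t_1+t_2$ times a quadratic expression in one-part double Hurwitz numbers, and its generating series in $u$ is a trigonometric polynomial. We remove the restrictions on $g$ and $k$.

\begin{theorem}\label{main0}
Let $k\geq1$ and $2g-2+k>0$. Consider the $k$-point, genus $g$, extended connected invariants of $[\Sym^n(\Ar)]$ in a curve class $\be\neq0$.
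\begin{enumerate}
\item[(i)] They are given, to all orders in $t_1,t_2$, by a closed formula in one-part double Hurwitz numbers, characters of symmetric groups and Bernoulli numbers.
\item[(ii)] Their generating series in $u$ is a rational function of $q=e^{\sqrt{-1}u}$. Apart from $0$ and $\infty$, its poles are roots of unity of order between $2$ and $n$, with multiplicity at most $n(2g-2+k)$.
\item[(iii)] Modulo $(t_1+t_2)^2$, this series is an explicit bilinear sum over rim hooks. The sum is the whole invariant whenever the invariant has degree one in $t_1,t_2$.
\end{enumerate}
\end{theorem}

The precise statements are Theorems \ref{formula}, \ref{poles} and \ref{linear}. They hold for classes on $\M_{g,k}$. The nonzero two-point invariants have degree one in $t_1,t_2$, so (iii) is the direct analogue of the formula of \cite{CG1}. In general the degree grows with $g$ and $k$, and (i) and (ii) account for the higher terms.

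The two-point formula is parallel to the results of Maulik \cite{M} on $\Ar\times\mathbb P^1$ and of Maulik and Oblomkov \cite{MO} on Hilbert schemes. See \cite{N} for the general relation between symmetric products and relative invariants. In \cite{CG2}, the genus $0$ multipoint invariants are reduced to two-point invariants under the nonderogatory conjecture of \cite{MO}. We do not use that conjecture. For $\bC^2$, Pandharipande and Tseng \cite{PT} determined the theory in all genera and proved its rationality. We follow them in using the Givental-Teleman classification, and we locate the poles in their case too (Corollary \ref{plane}). Restrictions on poles of this kind were conjectured for stable pairs by Pandharipande and Pixton \cite{PP}, and proved for absolute local curves by Schimpf \cite{S}. Working modulo $(t_1+t_2)^2$ is an idea of Okounkov and Pandharipande \cite{OP2}. To obtain (ii), we expand to all orders in $t_1+t_2$ and use their intertwining operators \cite{OP3} to exclude logarithms.

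The formula in (i) is a graph sum and is much longer than the two-point formula. We sum over the curve classes only for the linear term. Rationality in the Novikov variables is not proved here for the higher terms.

Section \ref{s:1} fixes notation. Section \ref{s:2} defines the invariants and then proves the three parts of Theorem \ref{main0} in order.

\paragraph{Convention} We write $\ii=\sqrt{-1}$. All $\psi$-classes are those of the moduli spaces of stable curves, and $\kappa_b=\pi_*\psi_{k+1}^{b+1}$, so that $\kappa_0=2g-2+k$. Rational expressions in $z$ are expanded as Laurent series at $z=0$.

\section{Preliminaries}\label{s:1}
\paragraph{$A_r$-resolutions}
Put
$$\hbar=t_1+t_2,\qquad \tau=(r+1)t_1,\qquad K=\bQ(\ii)(\tau).$$
The fixed points $x_1,\ldots,x_{r+1}$ of $\Ar$ have tangent weights
$$(L_l,R_l)=(\tau-(l-1)\hbar,\ l\hbar-\tau),$$
where $R_l$ is the weight along the curve $E_l$ from $x_l$ to $x_{l+1}$. These weights are units of $K[[\hbar]]$. Let $\varpi_l\in K[[\hbar]]$ be the square root of $L_lR_l$ that is congruent to $\ii\tau$ modulo $\hbar$. Let $1_l=[x_l]/L_lR_l$. We allow $r=0$, in which case the surface is $\bC^2$.

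A \emph{root} is a class $\al_{ij}=E_i+\cdots+E_{j-1}$ with $1\le i<j\le r+1$. For $\be=\sum d_lE_l$, put $|\be|=\sum d_l$ and $Q^\be=\prod Q_l^{d_l}$. We write $\g\cdot\be$ for the equivariant integral of $\g$ over $\be$. Localization gives $\g\cdot E_l=(\g|_{x_l}-\g|_{x_{l+1}})/R_l$, and hence
\begin{equation}\label{intersection}
\g\cdot\al_{ij}\equiv(\g|_{x_j}-\g|_{x_i})/\tau \mod\hbar .
\end{equation}

\paragraph{Orbifold cohomology and the Schur basis}
Let $H_n$ be the equivariant orbifold cohomology of $[\Sym^n(\Ar)]$, with scalars extended to $K[[\hbar]]$. It is spanned by the cohomology-weighted partitions $\mu(\vec\g)$ of \cite{CG1}. We label the parts and write
$$p_{\mu_1}(\g_1)\cdots p_{\mu_\ell}(\g_\ell)=|\Aut(\mu(\vec\g))|\,\mu(\vec\g).$$
The orbifold pairing of two such monomials is a sum over the size-preserving bijections between their factors. A matched pair $p_m(\g),p_m(\g')$ contributes $\frac1m\int\g\g'$. The divisor classes are
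$$(2)=\frac{p_2(1)p_1(1)^{n-2}}{(n-2)!},\qquad D_\g=\frac{p_1(\g)p_1(1)^{n-1}}{(n-1)!},$$
where $\g$ is an equivariant divisor class on $\Ar$.

Put $P_m^{(l)}=m\varpi_l\,p_m(1_l)$. Regarding the $P_m^{(l)}$ as power sums identifies $\bigoplus_nH_n$ with the $(r+1)$-st tensor power of the ring of symmetric functions. The orbifold pairing becomes the Hall pairing $\langle\ ,\ \rangle$. So the products of Schur functions $\s_\bl=\prod_l\s_{\la_l}(P^{(l)})$, for $\bl=(\la_1,\ldots,\la_{r+1})$ of total size $n$, form an orthonormal basis of $H_n$.

For a partition $\la$, let $c_\la$ be the sum of its contents and $h_\la$ the product of its hook lengths. Put
$$\Delta_\la=(\ii\tau)^{|\la|}h_\la,\qquad \Delta_\bl=\prod_l\Delta_{\la_l}.$$
The unit $1\in H_n$ satisfies $\langle1,\s_\bl\rangle\equiv\Delta_\bl^{-1}$ modulo $\hbar$.

\paragraph{Operators on symmetric functions}
For $m>0$, let $\fa_{-m}$ be multiplication by $P_m$ and let $\fa_m=m\,\pa/\pa P_m$ be its adjoint. The cut-and-join operator $F$ is given by $F\s_\la=c_\la\s_\la$. With $\varsigma(\theta)=e^{\theta/2}-e^{-\theta/2}$, define
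\begin{equation}\label{vertex}
\sum_{m\in\bZ}\cE_m(\theta)\zeta^{-m}=\frac1{\varsigma(\theta)}
\exp\Big(\sum_{m>0}\frac{\varsigma(m\theta)}m\zeta^m\fa_{-m}\Big)
\exp\Big(\sum_{m>0}\frac{\varsigma(m\theta)}m\zeta^{-m}\fa_m\Big).
\end{equation}
By the boson-fermion correspondence, these are the operators $\cE_m$ of \cite{OP1}. Thus $\cE_m(\theta)^*=\cE_{-m}(\theta)$, the operator $\cE_0(\theta)$ is diagonal in the Schur basis, and for $m\neq0$
\begin{equation}\label{rimhook}
\langle\s_{\la'},\cE_m(\theta)\s_\la\rangle=\varepsilon_m(\la,\la')\,e^{\theta(c_\la-c_{\la'})/m}.
\end{equation}
Here $\varepsilon_m(\la,\la')=(-1)^{h-1}$ if $|\la|-|\la'|=m$ and the two diagrams differ by a rim hook with $h$ rows. Otherwise $\varepsilon_m(\la,\la')=0$. A superscript $(l)$ on an operator means that it acts on the $l$-th tensor factor.

\section{Connected Gromov-Witten theory}\label{s:2}
\subsection{Definitions}
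\paragraph{$k$-point classes}
For $2g-2+k>0$ and $\phi_1,\ldots,\phi_k\in H_n$, let
$$\Omega_{g,k,\be}(\phi_1,\ldots,\phi_k)=\sum_{a\ge0}\frac{u^a}{a!}\,\rho_*\Big(\prod_{b=1}^k\ev_b^*\phi_b\prod_{b=k+1}^{k+a}\ev_b^*(2)\cap[\M_{g,k+a}([\Sym^n(\Ar)],\be)]^{\mathrm{vir}}_\bT\Big).$$
The map $\rho$ to $\M_{g,k}$ remembers the stabilized coarse domain with its first $k$ markings. The pushforward is defined by localization. The classes $\Omega_{g,k}=\sum_\be Q^\be\Omega_{g,k,\be}$ form a cohomological field theory with unit \cite{AGV}.

For $k\ge1$, define $\Oc_{g,k,\be}$ and $\Oc_{g,k}$ in the same way, using only the components on which the associated cover is connected. The extended connected invariants are the $u$-coefficients of $\int_{\M_{g,k}}\Oc_{g,k,\be}$. For $g=0$ they are those of \cite{CG1}.

Suppose that $\phi_1,\ldots,\phi_k$ are monomials in the $p_m(\g)$. A \emph{block} is a nonempty set of their factors in which the factors from $\phi_b$ have the same total size for every $b$.

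\begin{lemma}\label{exponential}
The class $\Omega_{g,k}(\phi_1,\ldots,\phi_k)$ is the sum, over all partitions of the set of factors into blocks, of the product of the classes $\Oc_{g,k}$ of the blocks.
\end{lemma}
\bpf
A twisted map whose cover is split into pieces of degrees $n_1$ and $n_2$ is a twisted map to $[\Sym^{n_1}(\Ar)]\times[\Sym^{n_2}(\Ar)]$. This product is \'etale over $[\Sym^n(\Ar)]$, so the virtual classes agree. The class $(2)$ pulls back to $(2)\otimes1+1\otimes(2)$.

Apply the product formula \cite{AJT} on the components where the pieces have $a_1$ and $a_2$ simple branch points. We obtain the product on $\M_{g,k+a_1+a_2}$ of two classes pulled back from $\M_{g,k+a_1}$ and $\M_{g,k+a_2}$. The map
$$\M_{g,k+a_1+a_2}\to\M_{g,k+a_1}\times_{\M_{g,k}}\M_{g,k+a_2}$$
is birational, and the forgetful maps are flat. So the pushforward to $\M_{g,k}$ is the product of the two pushforwards. Now use induction on the number of connected components of the cover.
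\epf

It suffices to consider monomials whose weights are $1$ or divisors, since such weights span the equivariant cohomology of $\Ar$ over $\bQ[t_1,t_2]$. For these insertions put
$$N=n(2g-2+k)-\#\{\text{weights equal to }1\}.$$

\begin{lemma}\label{degree}
If $\be\neq0$, the component of $\Oc_{g,k,\be}$ in $H^{2c}(\M_{g,k})$ is a homogeneous polynomial in $t_1,t_2$ of degree $N-c$.
\end{lemma}
\bpf
A connected cover of nonzero degree maps into $\bigcup E_l$, so the moduli space is proper. If the insertions have $\ell$ factors in all, the virtual dimension is $(2n-3)(1-g)+k-(kn-\ell)$, whatever the value of $a$. The integrand has degree $\ell-\#\{\text{weights equal to }1\}$. Comparing with $\dim\M_{g,k}=3g-3+k$ gives the claim.
\epf

In degree $0$, a connected cover is contracted to a fixed point $x_l$ and contributes $e(\mathbb E^\vee\otimes T_{x_l})/L_lR_l$, where $\mathbb E$ is its Hodge bundle. With the two lemmas, this shows that $\Omega$ is defined over the complete local ring
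$$\mathsf A=K[[\hbar,u,Q_1,\ldots,Q_r]].$$
At $u=Q=0$, the $H^0$-component of $\Omega_{g,k}$ counts covers, with weight $(L_lR_l)^{h-1}$ for each component of genus $h$ over $x_l$. By the Riemann-Hurwitz and Burnside formulas, it equals
\begin{equation}\label{burnside}
\sum_\bl\Big(\prod_l\varpi_l^{|\la_l|}h_{\la_l}\Big)^{2g-2+k}\prod_{b=1}^k\langle\phi_b,\s_\bl\rangle .
\end{equation}
Hence $\Omega$ is semisimple, and its normalized idempotents at $u=Q=0$ are the $\s_\bl$.

\subsection{Closed formulas for $k$-point extended invariants}
\paragraph{Divisor operators}
For $\be\neq0$, define an operator $W_\be$ on $H_n$ by letting $\langle\phi,W_\be\phi'\rangle$ be the generating series in $u$ of the genus $0$, two-point extended invariants, connected or not. We use two known evaluations.

\begin{prop}[\cite{CG1,CG2}]\label{twopoint}
The operator $W_\be$ vanishes unless $\be=d\al$ for a root $\al$. Put
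$$f_m=\frac{2\sin(dmu/2)}m,\qquad \fa_m(\al)=\sum_l\varpi_l\,(1_l\cdot\al)\,\fa_m^{(l)}.$$
Then
\begin{equation}\label{W}
W_{d\al}=\frac{\hbar}{d\,f_1^2}\Big([\zeta^0]\exp\Big(\sum_{m>0}f_m\zeta^m\fa_{-m}(\al)\Big)\exp\Big(\sum_{m>0}f_m\zeta^{-m}\fa_m(\al)\Big)-1\Big).
\end{equation}
\end{prop}

This is the theorem of \cite{CG1} in operator form. Indeed, substitute the formula of \cite{GJV} for one-part double Hurwitz numbers into that theorem. The connected series becomes $\frac{\hbar}{d f_1^2}\prod f_m\,(\g\cdot\al)$, with one term for each factor $p_m(\g)$ of the two insertions. The full series is a sum of connected series times the pairing of the remaining factors \cite{CG2}. Since $\fa_m(\al)$ is the derivation sending $p_m(\g)$ to $\g\cdot\al$, this is \eqref{W}.

Every term of \eqref{W} contains at least two factors $f_m$. So the entries of $W_{d\al}$ are $\hbar$ times Laurent polynomials in $q=e^{\ii u}$, with exponents between $-d(n-1)$ and $d(n-1)$. By the divisor equation, quantum multiplication by $D_\g$ is
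\begin{equation}\label{Mgamma}
M_\g=C_\g+\sum_{\be\ne0}(\g\cdot\be)Q^\be W_\be,\qquad\text{where }\ C_\g\s_\bl=\g_\bl\,\s_\bl,\quad \g_\bl=\sum_l|\la_l|\,\g|_{x_l}.
\end{equation}

\begin{prop}[\cite{BP,BG}]\label{degzero}
At $Q=0$, quantum multiplication by $(2)$ is
$$M(u)=\sum_l\big(\varpi_lF^{(l)}+\hbar A^{(l)}\big),\qquad
A=\sum_{m>0}\Big(\frac m2\cot\frac{mu}2-\frac12\cot\frac u2\Big)\fa_{-m}\fa_m .$$
\end{prop}

The references treat $\bC^2$. The general case follows by localization and Lemma \ref{exponential}.

\paragraph{The graph sum}
We use the classification of semisimple theories in the following form. See \cite{PPZ} for the graph sum, and \cite{PT} for its use over rings such as $\mathsf A$. Let $\pa_\g$ be the derivation with $\pa_\g Q^\be=(\g\cdot\be)Q^\be$.

\begin{prop}[\cite{Gi,Te}]\label{GT}
There are unique series $V_\bl(z)\in H_n\otimes\mathsf A[[z]]$ with the following properties. The vector $V_\bl(0)$ is the normalized idempotent lifting $\s_\bl$, we have $\langle V_\bl(z),V_\bm(-z)\rangle=\delta_{\bl\bm}$, and
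\begin{equation}\label{graph}
\Omega_{g,k}(\phi_1,\ldots,\phi_k)=\sum_G\frac1{|\Aut\,G|}\sum_{\mathrm{labellings}}\iota_{G*}\Big(\prod_{\mathrm{vertices}}\ \prod_{\mathrm{legs}}\ \prod_{\mathrm{edges}}\Big).
\end{equation}
Here $G$ runs over the stable graphs of type $(g,k)$, and each vertex is labelled by some $\bl$. The factors are:
\begin{itemize}
\item $\langle1,V_\bl(0)\rangle^{-\kappa_0}\exp\big(-\sum_{b\geq1}\kappa_b\,[z^b]\log\langle1,V_\bl(z)\rangle\big)$ for a vertex labelled $\bl$;
\item $\langle\phi_b,V_\bl(\psi_b)\rangle$ for the $b$-th leg, if its vertex is labelled $\bl$;
\item $\big(\delta_{\bl\bm}-\langle V_\bl(\psi),V_\bm(\psi')\rangle\big)/(\psi+\psi')$ for an edge whose ends are labelled $\bl,\bm$.
\end{itemize}
Moreover, with $V^0_\bl=V_\bl|_{Q=0}$, there are scalars $e_\bl$ and $e_{\bl,\g}$, independent of $z$, such that
\begin{equation}\label{qde}
(z\pa_u+M)V_\bl^0=e_\bl V_\bl^0,\qquad (z\pa_\g+M_\g)V_\bl=e_{\bl,\g}V_\bl .
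\end{equation}
\end{prop}

In the usual notation, $V_\bl(z)=R(-z)V_\bl(0)$. Equations \eqref{qde} are the flatness equations of the $R$-matrix. They apply because inserting $(2)$ or $D_\g$ at an extra marking, and then forgetting that marking, acts on $\Omega$ as $\pa_u$ or $\pa_\g$.

\paragraph{The formula}
Fix an equivariant divisor $\g$ with $\g\cdot E_l=(n+1)^l$ for all $l$. By \eqref{intersection},
$$\g_\bm-\g_\bl\equiv\tau\sum_{l=1}^r(n+1)^l\sum_{l'>l}(|\mu_{l'}|-|\la_{l'}|)\mod\hbar .$$
The inner sums have absolute value at most $n$. So $\g_\bm-\g_\bl$ is a unit of $K[[\hbar]]$, unless $|\mu_l|=|\la_l|$ for all $l$, in which case it is zero. For $\be\neq0$, the operator $z\,\g\cdot\be+C_\g-\g_\bl$ therefore has an inverse over $K[[\hbar]]((z))$, with at most a simple pole in $z$. Define
\begin{align*}
\Gamma&=\exp\Big(\sum_{b\ge1}\frac{B_{2b}\,z^{2b-1}}{2b(2b-1)}\sum_l\big(L_l^{1-2b}+R_l^{1-2b}\big)\sum_{m>0}m^{-2b}\,\fa^{(l)}_{-m}\fa^{(l)}_m\Big),\\
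U&=\sum_{b\ge0}(-z)^{-b}\int_{0\le u_1\le\cdots\le u_b\le u}M(u_b)\cdots M(u_1)\,du_1\cdots du_b,\\
T_\bl&=\sum_{b\ge0}(-1)^b\sum_{\be_1,\ldots,\be_b\neq0}Q^{\be_1+\cdots+\be_b}\,J_b\cdots J_1,
\end{align*}
where the $B_{2b}$ are the Bernoulli numbers and
$$J_a=(\g\cdot\be_a)\,\big(z\,\g\cdot(\be_1+\cdots+\be_a)+C_\g-\g_\bl\big)^{-1}W_{\be_a}.$$
These operators have entries in $K[[\hbar]]((z))[[u,Q]]$. Write $[\ \ ]_{<0}$ for the polar part in $z$.

\begin{theorem}\label{formula}
Put $Y_\bl=T_\bl\,U\,\Gamma\,\s_\bl$. Then
\begin{equation}\label{V}
V_\bl=Y_\bl\,\exp\Big(-\Big[\log\frac{\langle\s_\bl,Y_\bl\rangle}{\langle\s_\bl,\Gamma\s_\bl\rangle}\Big]_{<0}\Big).
\end{equation}
The connected classes $\Oc_{g,k,\be}$ are obtained by substituting \eqref{V} into \eqref{graph} and inverting the relation of Lemma \ref{exponential}.
\end{theorem}
\bpf
First let $u=Q=0$. The fixed locus of $[\Sym^n(\Ar)]$ is the union of the classifying stacks of the groups $\fS_{n_1}\times\cdots\times\fS_{n_{r+1}}$. The theory is that of this locus, twisted by the inverse Euler class of $\bigoplus_l\bC^{n_l}\otimes T_{x_l}$. Its $R$-matrix is given by orbifold quantum Riemann-Roch \cite{Ts}. A cycle of length $m$ acts on the permutation representation with eigenvalues $e^{2\pi\ii j/m}$, and the Bernoulli polynomials satisfy $\sum_{j=0}^{m-1}B_b(j/m)=m^{1-b}B_b$. Together with \eqref{burnside}, this gives $V_\bl|_{u=Q=0}=\Gamma\s_\bl$. (Equivalently, apply Mumford's formula to the Hodge bundle of the cover, whose cotangent class at a point of ramification order $m$ is $\psi/m$.)

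Next let $\xi=\int_0^ue_\bl\,du$. By \eqref{qde}, the series $V^0_\bl e^{-\xi/z}$ is killed by $z\pa_u+M$, and it equals $\Gamma\s_\bl$ at $u=0$. The same is true of $U\Gamma\s_\bl$. Hence
\begin{equation}\label{stepu}
U\Gamma\s_\bl=V_\bl^0\,e^{-\xi/z}.
\end{equation}

Both $U$ and $\Gamma$ preserve the sizes $|\la_l|$. So $C_\g V^0_\bl=\g_\bl V_\bl^0$, and $e_{\bl,\g}=\g_\bl$ at $Q=0$. Since $\g\cdot\be>0$ for effective $\be\ne0$, we can write $e_{\bl,\g}=\g_\bl+\pa_\g\xi'$, with $\xi'\in\mathsf A$ vanishing at $Q=0$. By \eqref{Mgamma} and \eqref{qde}, the series $X=V_\bl e^{-\xi'/z}$ satisfies
$$(z\pa_\g+C_\g-\g_\bl)X=-\sum_{\be\ne0}(\g\cdot\be)Q^\be W_\be X,\qquad X|_{Q=0}=V^0_\bl .$$
Solving degree by degree gives
\begin{equation}\label{stepQ}
T_\bl V_\bl^0=V_\bl\,e^{-\xi'/z}.
\end{equation}

Thus $Y_\bl=V_\bl\,e^{-(\xi+\xi')/z}$. The ratio $\langle\s_\bl,V_\bl\rangle/\langle\s_\bl,\Gamma\s_\bl\rangle$ is a power series in $z$ and equals $1$ at $u=Q=0$. So the polar part in \eqref{V} is $-(\xi+\xi')/z$, which proves \eqref{V}.
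\epf

For fixed $g,k,a,\be$ the formula is a finite sum, and it involves no truncation in $\hbar$. This proves Theorem \ref{main0}(i). We record two consequences of \eqref{V}.
\begin{itemize}
\item Modulo $\hbar$ we have $\Gamma\equiv T_\bl\equiv\mathrm{Id}$, and $\s_\bl$ is an eigenvector of $M$. Hence $V_\bl\equiv\s_\bl$ modulo $\hbar$.
\item The operators $U$ and $\Gamma$ are tensor products over the fixed points. Hence $V_\bl^0$ is the tensor product of the series $V^0_{\la_l}$ of $\bC^2$, taken with weights $(L_l,R_l)$.
\end{itemize}

\subsection{Summing over the simple branch points}
\paragraph{The affine plane}
In this paragraph $r=0$. Fix a partition $\la$ of $n$ and write $V=V_\la^0$, $e=e_\la$ and $M=\varpi F+\hbar A$. We work in the differential field $\bL=K((u))((\hbar))$. Its subfield $E=K(\hbar,q,\varpi,e)$ is a finite extension of $\bQ(\ii)(t_1,t_2,q)$. So $E$ carries commuting derivations $\pa_u$, $\pa_1=\pa/\pa t_1$ and $\pa_2=\pa/\pa t_2$.

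Let $M_D(\tilde q,t_1,t_2)$ be the operator of quantum multiplication by the divisor $D$ on the Hilbert scheme of $n$ points of $\bC^2$, as computed in \cite{OP2}. Put $\nabla(t_1,t_2)=\tilde q\frac{d}{d\tilde q}-M_D$.

\begin{prop}[\cite{OP3}]\label{intertwiner}
For all integers $a,b$ there is an invertible matrix $S$ over $\bQ(\tilde q,t_1,t_2)$ with $\nabla(t_1,t_2)\,S=S\,\nabla(t_1-a,t_2-b)$.
\end{prop}

For $\tilde q=-q$, the matrix $M_D$ is conjugate to $-\ii M$ by a diagonal matrix whose entries are constants times powers of $\varpi$. Replace $(t_1,t_2)$ by $-(t_1,t_2)/z$ in Proposition \ref{intertwiner} and use homogeneity. For $\nu=1,2$ we obtain an invertible matrix $\Xi_\nu$ over $E((z))$ with
\begin{equation}\label{shift}
(z\pa_u+M)\,\Xi_\nu=\Xi_\nu\,\big(z\pa_u+e^{z\pa_\nu}(M)\big).
\end{equation}

\begin{lemma}\label{algebraic}
The coefficient of $\hbar^jz^m$ in $V$ has entries algebraic over $K(q)$.
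\end{lemma}
\bpf
The eigenvalues of $A$ in the power sum basis are distinct. Indeed, for $m\geq2$ the $m$-th coefficient of $A$ has a pole when $q$ is a primitive $m$-th root of unity, and the earlier coefficients do not. Specializing to $\varpi=0$ shows that $M$ has distinct eigenvalues.

Let $\chi=\langle P_1^n,\ \cdot\ \rangle$. It does not vanish on the eigenvector $V(0)$, because $V(0)\equiv\s_\la$ modulo $\hbar$. Solving order by order in $z$, we find unique series $v=\sum v_mz^m$ and $\eta=\sum\eta_mz^m$ with
\begin{equation}\label{normalized}
(z\pa_u+M)v=\eta v,\qquad \chi(v)=1,\qquad\eta_0=e .
\end{equation}
Their coefficients lie in $E$, and the solution is unique over $\bL$ as well. The coefficient $\eta_m$ is homogeneous of degree $1-m$ in $t_1,t_2$.

We claim that $\eta_m\in\pa_uE$ for $m\ge2$. By \eqref{shift}, the nonzero vector $v'=\Xi_\nu\,e^{z\pa_\nu}(v)$ satisfies $(z\pa_u+M)v'=e^{z\pa_\nu}(\eta)\,v'$. Its leading coefficient in $z$ is an eigenvector of $M$ with eigenvalue $e$. So $f=\chi(v')$ has the same order in $z$ as $v'$, and $v'/f$ is a power series. Uniqueness in \eqref{normalized} gives
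$$e^{z\pa_\nu}(\eta)-\eta=z\,\pa_uf/f .$$
If $f_0$ is the leading coefficient of $f$, then $\pa_uf/f\in\pa_uf_0/f_0+z\,(\pa_uE)[[z]]$. Comparing coefficients,
$$\pa_\nu\eta_0=\frac{\pa_uf_0}{f_0},\qquad\quad \sum_{b=1}^{m+1}\frac{\pa_\nu^b\,\eta_{m+1-b}}{b!}\in\pa_uE\quad(m\ge1).$$
The first relation gives $\pa_\nu^2\eta_0=\pa_u(\pa_\nu f_0/f_0)\in\pa_uE$. As $\pa_uE$ is stable under $\pa_\nu$, induction on $m$ gives $\pa_\nu\eta_m\in\pa_uE$ for all $m\geq1$. The claim follows from Euler's identity $(1-m)\eta_m=t_1\pa_1\eta_m+t_2\pa_2\eta_m$.

Now write $\chi(V)=g_0\exp(\sum_{m\ge1}g_mz^m)$. By \eqref{qde} and uniqueness in \eqref{normalized}, we have $V=\chi(V)\,v$ and $\pa_ug_m=-\eta_{m+1}$ for $m\ge1$. By the claim, $g_m\in E+K((\hbar))$ for $m\geq 1$. Also $g_0^2=\langle v_0,v_0\rangle^{-1}\in E$. So the entries of each $z$-coefficient of $V$ are algebraic over $\bF((\hbar))$, where $\bF$ is the algebraic closure of $K(q)$ in $K((u))$.

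Finally, suppose that $y\in K((u))[[\hbar]]$ is algebraic over $\bF((\hbar))$. It is a root of a polynomial over $\bF[[\hbar]]$ that is nonzero modulo $\hbar$. So its constant term $y_0$ lies in $\bF$. Repeating the argument with $(y-y_0)/\hbar$ shows that all its coefficients lie in $\bF$.
\epf

For $w,\delta\geq0$, let $\cO_{w,\delta}\subset K(q)$ be the space of functions with poles of order at most $w$ at the roots of unity of order $2,\ldots,n$, poles of order at most $\delta$ at $0$ and $\infty$, and no other poles. Put $\cO_{w,\delta}=0$ for $w<0$.

\begin{prop}\label{planepoles}
The coefficient of $\hbar^jz^m$ in $V$ has entries in $\cO_{j+m,0}$.
\end{prop}
\bpf
Expand $V=\sum\hbar^jV_j$, $M=\sum\hbar^jM_j$ and $e=\sum\hbar^je_j$. Then $V_0=\s_\la$, $M_0=\ii\tau F$ and $e_0=\ii\tau c_\la$. Each $M_j$ has entries in $\cO_{1,0}$. We prove the statement by induction on $j$, together with $e_j\in\cO_{j,0}$. For $j\ge1$, equation \eqref{qde} reads
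$$\big(\ii\tau(F-c_\la)+z\pa_u\big)V_j=e_j\s_\la+X_j,\qquad X_j=\sum_{0<b<j}e_bV_{j-b}-\sum_{0<b\le j}M_bV_{j-b}.$$
By induction, $[z^m]X_j$ has entries in $\cO_{j+m,0}$. The $\s_\la$-component at $z=0$ gives $e_j=-\langle\s_\la,X_j(0)\rangle\in\cO_{j,0}$.

If $c_\mu\neq c_\la$, then
$$\langle\s_\mu,V_j\rangle=\sum_{b\geq0}\frac{(-z\pa_u)^b\langle\s_\mu,X_j\rangle}{(\ii\tau(c_\mu-c_\la))^{b+1}} .$$
This has the required form, since $\pa_u=\ii q\,\pa_q$ maps $\cO_{w,0}$ to $\cO_{w+1,0}$.

If $c_\mu=c_\la$, put $y=[z^m]\langle\s_\mu,V_j\rangle$. Then $\pa_uy=[z^{m+1}]\langle\s_\mu,X_j\rangle\in\cO_{j+m+1,0}$. By Lemma \ref{algebraic}, $y$ is algebraic over $K(q)$. The average of its conjugates is rational and has the same derivative, so $y\in K(q)$. The operator $q\,\pa_q$ raises the order of a pole in $\bC^\times$ by exactly one, and it preserves the order of a pole at $0$ or $\infty$. Hence $y\in\cO_{j+m,0}$.
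\epf

\paragraph{Nonzero degrees}
Let $r$ be arbitrary again. Let $\mathrm{rk}(\be)$ be the least number of positive multiples of roots whose sum is $\be$.

\begin{theorem}\label{poles}
Let $\be\neq0$, and let the insertions be monomials whose weights are $1$ or divisors. Then $\Oc_{g,k,\be}$ is a polynomial in $t_1,t_2$ divisible by $(t_1+t_2)^{\mathrm{rk}(\be)}$. Its coefficients are combinations of tautological classes with coefficients in $\cO_{N,(n-1)|\be|}$.
\end{theorem}
\bpf
Call a series \emph{admissible} if its coefficient of $\hbar^jz^mQ^\be$ lies in $\cO_{j+m,(n-1)|\be|}$ and vanishes for $j<\mathrm{rk}(\be)$. Here $\mathrm{rk}(0)=0$. Since $\mathrm{rk}$ is subadditive, the admissible series form a ring. This ring is closed under taking polar parts. It also contains $\exp y$, $\log(1+y)$ and $(1+y)^{-1}$ whenever $y$ is admissible and divisible by $\hbar$.

By Proposition \ref{planepoles}, the tensor product $V_\bl^0$ is admissible. Each factor $Q^{\be_a}J_a$ of $T_\bl$ is divisible by $\hbar$ and has at most a simple pole in $z$. It vanishes unless $\be_a$ is a multiple of a root, and it is a Laurent polynomial in $q$ with exponents bounded by $(n-1)|\be_a|$. So $T_\bl$ is admissible. By \eqref{stepQ},
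$$-\frac{\xi'}z=\Big[\log\frac{\langle\s_\bl,T_\bl V_\bl^0\rangle}{\langle\s_\bl,V_\bl^0\rangle}\Big]_{<0}$$
is admissible. Hence $V_\bl=e^{\xi'/z}\,T_\bl V^0_\bl$ is admissible.

In \eqref{graph}, a term in $H^{2c}(\M_{g,k})$ is a tautological class times a product of coefficients of admissible series, of total $z$-degree $c$. For an edge, the division by $\psi+\psi'$ is compensated by the codimension of the node. So the coefficient of $\hbar^jQ^\be$ in the $H^{2c}$-component of $\Omega_{g,k}$ lies in $\cO_{j+c,(n-1)|\be|}$, and it vanishes for $j<\mathrm{rk}(\be)$.

By Lemma \ref{exponential}, $\Oc_{g,k}$ is a polynomial in the classes $\Omega_{g,k}$ of symmetric powers of order at most $n$. So it has the same properties. By Lemma \ref{degree}, only $j\le N-c$ occurs.
\epf

This proves Theorem \ref{main0}(ii). The space $\cO_{N,(n-1)|\be|}$ has finite dimension. So in each curve class, the invariants with a bounded number of simple branch points determine all the others.

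\begin{cor}\label{plane}
Let $k\ge1$ and $2g-2+k>0$. The genus $g$, $k$-point series of $[\Sym^n(\bC^2)]$ have poles only where $q$ is a root of unity of order $2,\ldots,n$. The same holds for the Hilbert scheme of $n$ points of $\bC^2$, whose Novikov variable is $-q$.
\end{cor}
\bpf
For $r=0$, the class $t_1t_2\,\Oc_{g,k}$ is a polynomial in $t_1,t_2$ of bounded degree. So the preceding proof applies, and Lemma \ref{exponential} gives the first statement. The second follows from the crepant resolution theorem of \cite{PT}, which identifies the two series up to powers of $\ii$.
\epf

\subsection{The term linear in $t_1+t_2$}
\paragraph{Rim hook sums}
A \emph{splitting} is a tuple $\si=(g_1,I;g_2,J)$ with $g_1+g_2=g$ and $I\sqcup J=\{1,\ldots,k\}$. Let $\bar\si$ be the splitting with the two sides exchanged. A side is unstable if it has genus $0$ and at most one marking. At most one side is unstable.

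Define a class on $\M_{g,k}$, expanded in powers of $w^{-1}$, by
$$
\Theta_\si(w)=\begin{cases}
\iota_{\si*}\dfrac1{(\psi+w)(\psi'-w)}&\text{if neither side is unstable,}\\[8pt]
-\dfrac1{\psi_b+w}&\text{if }(g_2,J)=(0,\{b\}),\\[8pt]
\sum_{b\ge0}(-1)^b\kappa_b\,w^{-b-1}&\text{if }(g_2,J)=(0,\emptyset).
\end{cases}
$$
Here $\iota_\si$ is the gluing map, and $\psi,\psi'$ are the cotangent classes at the node on the first and second sides. If the first side is unstable, put $\Theta_\si(w)=\Theta_{\bar\si}(-w)$. This identity then holds for all $\si$.

Let $y=(y_{b,m})$ be variables, for $1\le b\le k$ and $m\ge1$. Let $\s_\la(y_b)$ be the Schur function with power sums $y_{b,1},y_{b,2},\ldots$. Put
\begin{align*}
Z(y)&=\sum_\la\Delta_\la^{2g-2+k}\prod_{b=1}^k\s_\la(y_b),\\
\Phi_{\si,m}(y;\theta)&=\frac1{Z(y)}\sum_{\la,\la'}\varepsilon_m(\la,\la')\,e^{\theta(c_\la-c_{\la'})/m}\,\Delta_\la^{2g_1-1+|I|}\Delta_{\la'}^{2g_2-1+|J|}\prod_{b\in I}\s_\la(y_b)\prod_{b\in J}\s_{\la'}(y_b).
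\end{align*}

Take one copy $y^{(l)}$ of the variables for each fixed point. Let $\Oc_{g,k,\be}(y)$ be the sum over $n\geq 1$ of the connected classes whose insertions are the components in $H_n$ of
$$\phi_b=\exp\Big(\sum_{l,m}\frac{y^{(l)}_{b,m}P_m^{(l)}}m\Big).$$
To insert a factor $p_m(\g)$ at the $b$-th marking, one applies $\sum_l\varpi_l^{-1}\g|_{x_l}\,\pa/\pa y^{(l)}_{b,m}$. After all factors are inserted, one sets $y=0$.

\begin{theorem}\label{linear}
Let $\be\neq0$. If $\be=d\al_{ij}$, then
\begin{equation}\label{bilinear}
\Oc_{g,k,\be}(y)\equiv\frac{\hbar}d\sum_{m>0}\sum_\si\Theta_\si\Big(\frac{m\tau}d\Big)\,\Phi_{\si,m}(y^{(i)};-\ii du)\,\Phi_{\si,-m}(y^{(j)};\ii du)\mod\hbar^2 ,
\end{equation}
and only $m\le n$ contributes to $[\Sym^n(\Ar)]$. For every other $\be$, the class vanishes modulo $\hbar^2$. For monomial insertions whose weights are $1$ or divisors, these congruences give the component in $H^{2N-2}(\M_{g,k})$ exactly, and the higher components vanish.
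\end{theorem}
\bpf
The vanishing for other $\be$ is part of Theorem \ref{poles}. The last statement follows from Lemma \ref{degree} and divisibility by $\hbar$. So let $\be=d\al$ with $\al=\al_{ij}$, and put
$$\mathcal B_m=\cE^{(i)}_m(-\ii du)\,\cE^{(j)}_{-m}(\ii du),\qquad w_m=m\tau/d .$$
Then $\mathcal B_m^*=\mathcal B_{-m}$. By \eqref{intersection}, $\fa_m(\al)\equiv\ii(\fa_m^{(j)}-\fa_m^{(i)})$ modulo $\hbar$. Comparing \eqref{W} with \eqref{vertex} gives
$$W_\be\equiv\frac\hbar d\Big(\sum_{m\in\bZ}\mathcal B_m-\frac1{4\sin^2(du/2)}\Big)\mod\hbar^2 .$$
This is the counterpart of the fermionic form of the divisor operators in \cite{MO}.

The operator $\mathcal B_m$ moves $m$ boxes from $x_i$ to $x_j$. So $C_\g-\g_\bl$ acts on $\mathcal B_m\s_\bl$ by $m\tau(\g\cdot\al)$ modulo $\hbar$. The remaining part of $W_\be$, from $m=0$ and the constant, is diagonal. It contributes a multiple of $\s_\bl/z$ to $T_\bl V^0_\bl$, and this is cancelled by the factor $e^{\xi'/z}$ from \eqref{stepQ}. Therefore
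\begin{equation}\label{firstorder}
[Q^\be]V_\bl(z)\equiv-\frac\hbar d\sum_{m\neq0}\frac{\mathcal B_m\s_\bl}{z+w_m}\mod\hbar^2 .
\end{equation}

Since $V_\bl\equiv\s_\bl$ modulo $\hbar$, the coefficient of $\hbar\,Q^\be$ in \eqref{graph} is obtained by using \eqref{firstorder} in exactly one factor. Put
$$v_{g_1,I}=\sum_\bl\Delta_\bl^{2g_1-1+|I|}\prod_{b\in I}\langle\phi_b,\s_\bl\rangle\,\s_\bl,\qquad
X_{\si,m}=\frac\hbar d\,\Theta_\si(w_m)\,\langle v_{g_2,J},\mathcal B_mv_{g_1,I}\rangle .$$
Note that $v_{0,\{b\}}=\phi_b$, and that $v_{0,\emptyset}\equiv1$ modulo $\hbar$. There are three kinds of contributions.
\begin{itemize}
\item The $b$-th leg of the graph without edges gives $\sum_{m\ne0}X_{\si,m}$, where $(g_2,J)=(0,\{b\})$.
\item The vertex of that graph has its factor multiplied by
$$-\Delta_\bl\sum_{b\ge0}\kappa_b\,[z^bQ^\be]\langle1,V_\bl(z)\rangle .$$
This gives $\sum_{m\neq0}X_{\si,m}$, where $(g_2,J)=(0,\emptyset)$.
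\item An edge with labels $\bl,\bm$ has the factor
$$\frac\hbar d\sum_{m\ne0}\frac{\langle\s_\bm,\mathcal B_m\s_\bl\rangle}{\psi+\psi'}\Big(\frac1{\psi+w_m}+\frac1{\psi'-w_m}\Big)=\frac\hbar d\sum_{m\neq0}\frac{\langle\s_\bm,\mathcal B_m\s_\bl\rangle}{(\psi+w_m)(\psi'-w_m)} .$$
For a loop we have $\bl=\bm$, and the factor vanishes. A separating edge of type $\si$ gives $\sum_{m\neq0}X_{\si,m}$.
\end{itemize}
Each pair $\{\si,\bar\si\}$ occurs once in this list, and $X_{\bar\si,-m}=X_{\si,m}$. Hence
$$\Omega_{g,k,\be}\equiv\sum_{m>0}\sum_\si X_{\si,m}\mod\hbar^2.$$

Now take the exponential insertions and sum over $n$. The Cauchy identity gives $\langle\phi_b,\s_\bl\rangle=\prod_l\s_{\la_l}(y_b^{(l)})$. By \eqref{rimhook},
$$\langle v_{g_2,J},\mathcal B_mv_{g_1,I}\rangle=\Phi_{\si,m}(y^{(i)};-\ii du)\,\Phi_{\si,-m}(y^{(j)};\ii du)\prod_lZ(y^{(l)}).$$
Lemma \ref{exponential} says that $\Omega_{g,k}(y)=\exp\Oc_{g,k}(y)$. By \eqref{graph}, $\Omega_{g,k}(y)\equiv\prod_lZ(y^{(l)})$ modulo $\hbar$. Taking the logarithm divides the coefficient of $\hbar\,Q^\be$ by this product, which proves \eqref{bilinear}.

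Finally, give $y^{(l)}_{b,m'}$ weight $m'$. The $m$-th term of \eqref{bilinear} has weight at least $m$ in the variables of each marking, so only $m\leq n$ contributes.
\epf

\paragraph{Multiple covers and genus $0$}
\begin{cor}\label{genuszero}
Let $\al=\al_{ij}$ be a root.
\begin{enumerate}
\item[(a)] Modulo $\hbar^2$, the $H^{2c}$-component of $\Oc_{g,k,d\al}$ is $d^c$ times that of $\Oc_{g,k,\al}$, with $u$ replaced by $du$. Hence the linear term of $\sum_{\be\neq0}Q^\be\Oc_{g,k,\be}$ is a rational function of $q$ and $Q$. Its denominator is a product of powers of $q$ and of factors $1-q^bQ^{\al'}$, where $\al'$ is a root and $|b|\le n-1$.
\item[(b)] For $g=0$ and $k\ge3$, write $\Phi_{I,m}$ for $\Phi_{\si,m}$. Then, modulo $\hbar^2$,
$$\int_{\M_{0,k}}\Oc_{0,k,d\al}(y)\equiv\hbar\,d^{k-3}\sum_{m>0}\sum_{I\subset\{1,\ldots,k\}}\frac{(-1)^{|I|+1}}{(m\tau)^{k-2}}\,\Phi_{I,m}(y^{(i)};-\ii du)\,\Phi_{I,-m}(y^{(j)};\ii du).$$
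This gives the invariant exactly when $(n-1)(k-2)$ of the weights are $1$ and the others are divisors. If more weights are $1$, the invariant vanishes.
\end{enumerate}
\end{cor}
\bpf
The $H^{2c}$-component of $\Theta_\si(w)$ is proportional to $w^{-c-1}$, which gives the dependence on $d$. For $d=1$, the linear term is a Laurent polynomial in $q$ with exponents bounded by $n-1$, by \eqref{bilinear} and Theorem \ref{poles}. Summing the series $\sum_dd^c(q^bQ^\al)^d$ proves (a).

For (b), the integrals $\int_{\M_{0,k}}\psi_1^{k-3}=\int_{\M_{0,k}}\kappa_{k-3}=1$ give $\int\Theta_\si(w)=(-1)^{|I|+1}w^{2-k}$ for every splitting. By Lemma \ref{degree}, the invariant has degree $(n-1)(k-2)+1-\#\{\text{weights equal to }1\}$ in $t_1,t_2$, and it is divisible by $\hbar$.
\epf

\end{document}
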